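\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\CT{\mathcal{T}}
\newcommand\ep{\epsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the fluctuations of the discriminant of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations led Bary-Soroker and Kozma to predict that the logarithm of the discriminant of a random polynomial is asymptotically normal, with variance linear in the degree. Michelen and Yakir later established a law of large numbers for centered sub-gaussian coefficients. We prove the predicted central limit theorem for every non-degenerate real coefficient law with a finite fourth moment, centered or not. This includes polynomials with $\pm1$ coefficients and with $0,1$ coefficients.
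\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent copies of a real random variable $\xi$ with mean $\mu$ and variance one, and put $P_n(z)=\sum_{k=0}^n\xi_kz^k$. If $\xi_n\ne0$ and $z_1,\dots,z_n$ are the roots of $P_n$, its discriminant is
$$\disc P_n=\xi_n^{2n-2}\prod_{i<j}(z_i-z_j)^2 .$$
Throughout, $n\to\infty$. The positive constants $c,C$, and those implied by $O$ and $\asymp$, may depend on the law of $\xi$. We write $o_P(a_n)$ for a random variable whose ratio to $a_n$ tends to zero in probability.

The first question about the discriminant is whether it vanishes, or nearly so. In 2014, H. Nguyen, O. Nguyen and Vu \cite{NNV} showed that $P_n$ is unlikely to have a \emph{near double root}, a root at which $P_n'$ is very small, in the part of the real line that carries most of the real roots. They used this to find the expected number of real roots up to a bounded error. The probability of an exact double root was then studied for integer coefficients by Peled, Sen and Zeitouni \cite{PSZ} and by Feldheim and Sen \cite{FS}.

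Interest in the size of the discriminant came from Galois theory, where one needs to know whether it is a square (see \cite{BBK} for recent work on that question). In this connection Bary-Soroker and Kozma \cite{BSK} ran simulations, and predicted that $\log|\disc P_n|$ is asymptotically normal with variance linear in $n$.

In 2025, Michelen and Yakir found the limit law of the smallest gap between roots \cite{MY1} and proved a law of large numbers for the discriminant \cite{MY2}. For centered sub-gaussian $\xi$ with no atom at zero, they showed that
\begin{equation}\label{eq:LLN}
\log|\disc P_n|=2n\log n-Dn+o_P(n)
\end{equation}
with a universal constant $D$. To our knowledge this is the most precise estimate available, and the order of the fluctuations has remained open. Fluctuations are better understood for root counts. Maslova \cite{Mas} proved a central limit theorem for the number of real roots. The fourth moment of $\xi$ enters the variance for real zeros of trigonometric polynomials \cite{BCP,DNN}, and it appears again in Kawada's recent study \cite{Kaw} of the number of roots in the unit disc.

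Our main result confirms the prediction of Bary-Soroker and Kozma.

\begin{theorem}\label{thm:main}
There are absolute constants $D,\kappa\in\R$, $\sigma_0>0$ and $\sigma_1\ge1$ with the following property. Let $\xi$ have mean $\mu$, variance one and a finite fourth moment, and put
$$\sigma^2=\sigma_0^2+\sigma_1^2\big(\E(\xi-\mu)^4-1\big).$$
Then, conditionally on $\xi_0\xi_n\ne0$,
$$\frac{\log|\disc P_n|-2n\log n+Dn}{\sqrt n}\longrightarrow N(\kappa|\mu|,\sigma^2)\quad\text{in distribution.}$$
\end{theorem}

The constant $D$ is necessarily that of \eqref{eq:LLN}. Since $\disc(cP_n)=c^{2n-2}\disc P_n$, the normalization of the variance loses nothing. For uniform $\pm1$ coefficients the limit is $N(0,\sigma_0^2)$. For uniform $0,1$ coefficients with $\xi_0=\xi_n=1$, one replaces $D$ by $D+2\log2$ and the limit is $N(\kappa,\sigma_0^2)$. The constants are given by convergent integrals and series, which we do not evaluate.

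The proof rests on the idea of \cite{NNV}: once near double roots are excluded, a statistic of the roots is stable enough to be compared with the gaussian case one scale at a time, and the errors can be summed over the scales. In Section \ref{sec:int} we write $\log|\disc P_n|$ as an integral whose integrand is singular only at double roots. Near double roots are excluded in Section \ref{sec:double}, and this allows us to remove the singularity in Section \ref{sec:smooth}. The remaining integrand is smooth enough for an Edgeworth expansion, with no regularity assumption on $\xi$. Edgeworth expansions were used for related problems in \cite{BCP,DNN,FaS}, and the final reduction to polynomial integrands follows the scheme of Breuer and Major \cite{BM}.

\begin{remark}
The same proof allows us to condition on $\{\xi_0\in B,\ \xi_n\in B'\}$, for any fixed sets $B,B'\subset\R\setminus\{0\}$ of positive probability. Thus the theorem also covers monic polynomials with coefficients uniform in $\{1,\dots,L\}$, $L\ge2$.
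\end{remark}

\section{The discriminant as an integral}\label{sec:int}

Write $z=e^{\zeta/n}$ with $\zeta=s+it$, $s\in\R$, $t\in\R/2\pi n\Z$. Gradients, Laplacians and unmarked double integrals refer to $(s,t)$. Put
$$F(\zeta)=n^{-1/2}P_n(z),\qquad \lambda=1+|s|,\qquad \rho=\lambda/n,\qquad d\nu=\lambda^{-2}\,ds\,dt .$$
Fix smooth functions $\beta,\gamma$ on $\R$ such that $\gamma=0$ on $[-1,1]$ and
$$\beta(s)=\begin{cases}-\frac12\log|s|,&s\le-1,\\ s-\frac32\log s,&s\ge1,\end{cases}\qquad
\gamma(y)=\begin{cases}\frac12\log|y|,&y\le-2,\\ \frac32\log y-y,&y\ge2.\end{cases}$$
Let $\beta_n(s)=\beta(s)+\gamma(s/n)$, $\alpha(s)=s+\beta(-s)$ and $\alpha_n(s)=s+\beta_n(-s)$. The second derivatives of $\alpha,\beta,\alpha_n,\beta_n$ are $O(\lambda^{-2})$, and $\int\alpha''=\int\beta''=1$. Define
$$W=(W_1,W_2)=\big(e^{-\alpha_n}F',\ e^{-\beta_n}(F-F')\big),\qquad U=\log|W|,\qquad \tau=|W_2|^2/|W|^2,$$
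$$I=\Big(U-\frac{1-\tau}2\Big)\alpha_n''+\Big(U-\frac\tau2\Big)\beta_n''-|\nabla U|^2 .$$
Reversing the order of the coefficients and replacing $\zeta$ by $-\zeta$ exchanges $|W_1|$ and $|W_2|$ and preserves $I$. We call this \emph{reflection}.

Our starting identity is a weighted variant of the known expression of a resultant as an energy (compare \cite{DeM}).

\begin{lemma}\label{lem:energy}
There is a constant $D_0$, depending only on $\beta$, such that whenever $\xi_n\ne0$ and $\disc P_n\ne0$,
$$\log|\disc P_n|=2n\log n+D_0n+O(\log n)+\frac1{2\pi}\iint I .$$
\end{lemma}

\begin{proof}
Put $p=P_n'$, $q=nP_n-zP_n'$, $a=\frac32\log n+\alpha_n-s/n$ and $b=\frac32\log n+\beta_n$. Near $z=0$ we have $a=0$ and $b=\log n$. Near $z=\infty$ we have $a-\log n=b=(n-1)\log|z|$. Hence
$$A:=\log|W_1|=\log|p|-a,\qquad B:=\log|W_2|=\log|q|-b$$
are smooth on the Riemann sphere, apart from logarithmic poles at the zeros of $p$ and of $q$ respectively. Here $\infty$ counts as a zero of $q$ if $\deg q<n-1$. The two sets of zeros are disjoint, so $U$ and $\tau$ are smooth on the sphere.

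The signed measures $d\nu_a=\alpha_n''\,ds\,dt/2\pi$ and $d\nu_b=\beta_n''\,ds\,dt/2\pi$ have mass $n-1$, and $b(w)=\int\log|w-z|\,d\nu_b(z)$. If $g$ is smooth apart from logarithmic poles at the zeros of $q$, Green's formula gives
\begin{equation}\label{eq:green}
\frac1{2\pi}\iint\nabla A\cdot\nabla g=\int g\,d\nu_a-\sum_{p(w)=0}g(w).
\end{equation}
Take logarithms in $n^{n-2}|\disc P_n|=|n\xi_n|^{n-1}\prod_{p(w)=0}|q(w)|$, write $\log|q|=B+b$, and apply \eqref{eq:green} to $g=B$. We obtain
\begin{equation}\label{eq:res}
\log\big(n^{n-2}|\disc P_n|\big)=\int a\,d\nu_b+\int A\,d\nu_b+\int B\,d\nu_a-\frac1{2\pi}\iint\nabla A\cdot\nabla B .
\end{equation}

The functions $g_1=U-B-(1-\tau)/2$ and $g_2=U-A-\tau/2$ vanish at the zeros of $p$ and of $q$ respectively. From $\nabla U=(1-\tau)\nabla A+\tau\nabla B$ and $\nabla\tau=2\tau(1-\tau)\nabla(B-A)$ we get $\nabla g_1=(1-\tau)^2\nabla(A-B)$ and $\nabla g_2=\tau^2\nabla(B-A)$. Therefore
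$$|\nabla U|^2-\nabla A\cdot\nabla B=\nabla A\cdot\nabla g_1+\nabla B\cdot\nabla g_2 .$$
By \eqref{eq:green} and its analogue for $B$, the right side of \eqref{eq:res} equals $\int a\,d\nu_b+\frac1{2\pi}\iint I$.

It remains to evaluate
$$\int a\,d\nu_b=\tfrac32(n-1)\log n+n\int_0^\infty s\beta_n''\,ds+n\int(\alpha_n-s_+)\beta_n''\,ds-\int s\beta_n''\,ds .$$
The first integral on the right is $\frac32\log n+\beta(0)$, by parts. The second is a constant plus $O(n^{-1}\log n)$, since its integrand is $O(\lambda^{-2}\log2\lambda)$ and does not depend on $n$ for $|s|\le n$. The third is $O(\log n)$.
\end{proof}

For $|s|\le n$, the integrand is a function of a normalized jet of $P_n$. For $x\in[0,1]$ let
$$u_s(x)=\sqrt\lambda\,e^{-|s|y}(1,\lambda y,\lambda^2y^2),\qquad\text{where } y=x\text{ if }s\le0\text{ and }y=1-x\text{ if }s>0,$$
and set
$$X=(X_0,X_1,X_2)=X(s,t)=\sum_{k=0}^n\xi_kv_k,\qquad v_k=n^{-1/2}u_s(k/n)e^{ikt/n}\in\C^3 .$$
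For a vector $x\in\C^3$ we write $x^\flat=(x_0,x_1)$.

If $s\le0$, then $X=(\lambda^{1/2}F,\lambda^{3/2}F',\lambda^{5/2}F'')$. Also $e^{-\alpha}\asymp\lambda^{3/2}$, $e^{-\beta}\asymp\lambda^{1/2}$ and $\alpha',\beta'=O(1/\lambda)$. So $W=L_sX^\flat$ for a real matrix $L_s$ with $L_s$ and $L_s^{-1}$ uniformly bounded, and $\lambda\nabla W$ is a uniformly bounded linear function of $X$. Using reflection for $s>0$, we conclude that for $|s|\le n$
$$|W|=|L_sX^\flat|,\qquad \lambda|\nabla U|\le C|X|/|X^\flat|,\qquad I=\lambda^{-2}\Phi_s(X).$$
The function $\Phi_s$ does not depend on $n$. It is \emph{invariant}, by which we mean real and unchanged under $x\mapsto e^{i\phi}x$ and $x\mapsto\bar x$. Uniformly in $s$,
\begin{equation}\label{eq:Phi}
|\Phi_s(x)|\le C\Big(\big|\log|x^\flat|\big|+\frac{|x|^2}{|x^\flat|^2}\Big),\qquad |\nabla^j\Phi_s(x)|\le C_j\frac{|x|^2}{|x^\flat|^{2+j}}\quad(j\ge1),
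\end{equation}
where the derivatives are in $x$. Finally, for $v>0$,
\begin{equation}\label{eq:scale}
\Phi_s(vx)=\Phi_s(x)+\lambda^2(\alpha''+\beta'')\log v .
\end{equation}

\section{Absence of near double roots}\label{sec:double}

The vector $W$ is small precisely where $P_n$ and $P_n'$ are both small. The next lemma is a complex counterpart of the key lemma of \cite{NNV}. For centered sub-gaussian coefficients, much finer information on close roots is in \cite{MY1}.

\begin{lemma}\label{lem:double}
We have $\P\big(\xi_0\xi_n\ne0\text{ and }\inf|W|<n^{-2}\big)=o(1)$.
\end{lemma}

\subsection{Preliminaries}
Let $|s|\le n$. Write $\eta_k=\xi_k-\mu$, $m=\E X$, $Y=X-m=\sum\eta_kv_k$, $k^*=\min(k,n-k)$ and $d(t)=\operatorname{dist}(t,\pi n\Z)$. From the definition,
\begin{equation}\label{eq:v}
|v_k|\le C\sqrt\rho\,e^{-\rho k^*/2},\qquad \sum_k|v_k|^2\le C .
\end{equation}
Let $Z_s$ be the circularly symmetric complex gaussian vector with $\E Z_sZ_s^*=\int_0^1u_su_s^T\,dx$. The substitution $w=\lambda y$ shows that the eigenvalues of this matrix lie in $[c,C]$.

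Put $R(h)=n^{-1}\sum_k(u_su_s^T)(k/n)e^{ikh/n}$. Then $\E Y(s,t)Y(s,t')^*=R(t-t')$ and $\E Y(s,t)Y(s,t')^T=R(t+t')$. The entries of $u_su_s^T$ have supremum and total variation $O(\lambda)$, and integral $O(1)$. Hence
\begin{equation}\label{eq:R}
|R(h)|\le\frac{C\lambda}{\operatorname{dist}(h,2\pi n\Z)},\qquad R(h)=\int_0^1u_su_s^Te^{ihx}\,dx+O\Big(\frac{\lambda+|h|}n\Big).
\end{equation}
Identify $\C^3$ with $\R^6$. By \eqref{eq:R}, the covariance matrix of $Y(s,t)$ differs from that of $Z_s$ by $O(\lambda/d(t))$. For $t,t'\in[0,\pi n]$, the cross-covariance of $Y(s,t)$ and $Y(s,t')$ is $O(\lambda/|t-t'|)$. We fix a large constant $K_0$ so that these vectors, singly and jointly, have covariance bounded below whenever $d(t),d(t'),|t-t'|\ge K_0\lambda$.

The mean satisfies
\begin{equation}\label{eq:m}
|m|\asymp|m^\flat|\asymp\frac{|\mu|\sqrt{n\lambda}}{\lambda+|t|}\qquad(|t|\le\pi n).
\end{equation}
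The upper bound follows from \eqref{eq:v} and summation by parts. For the lower bound we may take $s\le0$, where $|m^\flat|\asymp|\mu|\sqrt\rho\,(|J|+\rho|J'|)$ with $J=1+z+\dots+z^n$. The polynomial $h=(z-1)J$ satisfies $zh'/(n+1)-h=1$. So $1\le(|1-z|+1/n)(|J|+|J'|/n)$, and $|1-z|\le|\zeta|/n$ gives \eqref{eq:m}. In particular,
\begin{equation}\label{eq:cone}
|y+m|\le C\big(|y|+|(y+m)^\flat|\big)\qquad(y\in\C^3).
\end{equation}

\subsection{Small ball estimates}
Let $S=\sum\eta_kw_k\in\R^d$ have covariance $\Sigma$, where $|w_k|\le C\sqrt\rho$. We have $|\E e^{i\omega\cdot S}|\le e^{-\omega^T\Sigma\omega/4}$ for $|\omega|\le c/\sqrt\rho$. By Esseen's concentration inequality, a cube of side $\sqrt\rho$ has probability at most $C\rho^{d/2}$ times the integral of this bound. Thus every box $\mathcal B$ with sides at least $c\sqrt\rho$ satisfies
\begin{equation}\label{eq:esseen}
\P(S\in\mathcal B)\le C\operatorname{vol}(\mathcal B)/\sqrt{\det\Sigma}.
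\end{equation}

\begin{lemma}\label{lem:ball}
For $\ep_0,\ep_1\ge c\sqrt\rho$, the probability that $|X_0|\le\ep_0$ and $|X_1|\le\ep_1$ is $O(\ep_0\ep_1)$. If $d(t)\ge K_0\lambda$, it is $O(\ep_0^2\ep_1^2)$.
\end{lemma}

\begin{proof}
The second bound is \eqref{eq:esseen}. For the first, we may assume that $s\le0$ and that $\rho$ is small. For a real unit vector $(a_0,a_1)$,
$$\Var(a_0\operatorname{Re}X_0+a_1\operatorname{Re}X_1)\ge c\rho\sum_{k\le1/\rho}(a_0+a_1\rho k)^2\cos^2(kt/n).$$
One of $\cos^2x$ and $\cos^22x$ is always at least $1/4$, so at least $1/(5\rho)$ of these indices have $\cos^2(kt/n)\ge1/4$. For at least half of them, $|a_0+a_1\rho k|\ge c$. Now apply \eqref{eq:esseen} to $(\operatorname{Re}X_0,\operatorname{Re}X_1)$.
\end{proof}

\subsection{Resampling one coefficient}
Let $(\xi_j')$ be an independent copy of $(\xi_j)$. Fix $c_0>0$ so that $\CG_j=\{c_0\le|\xi_j-\xi_j'|\le1/c_0\}$ has probability $p_0>0$. For an event $\CE$ depending on the coefficients, let $\CE_j$ be the same event with $\xi_j'$ in place of $\xi_j$. By symmetry,
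\begin{equation}\label{eq:swap}
\P(\CE_j\cap\CG_j)=\P(\CE\cap\CG_j).
\end{equation}
The following fact is due to Michelen and Yakir \cite{MY1}. We include a short proof.

\begin{claim}\label{cl:series}
Almost surely on $\{\xi_0\ne0\}$, the series $P_\infty=\sum_{k\ge0}\xi_kz^k$ has no multiple zero in $|z|<1$.
\end{claim}

\begin{proof}
Fix $R_0<1$. Let $\CE$ be the event that $\xi_0\ne0$ and there is a multiple zero in $|z|\le R_0$. On $\CE_j\cap\CG_j$, $j\ge1$, there is $w$ with $|w|\le R_0$ such that
$$0<|P_\infty(w)|\le R_0^j/c_0,\qquad wP_\infty'(w)/P_\infty(w)=j .$$
For a fixed $P_\infty$ with $\xi_0\ne0$, the first condition puts $w$ exponentially close to one of finitely many zeros, none of which is the origin. Then $|wP_\infty'(w)/P_\infty(w)|$ is exponentially large in $j$, which contradicts the second condition for large $j$. So the left side of \eqref{eq:swap} tends to zero. The right side tends to $p_0\P(\CE)$, because $\CE$ can be approximated by events involving finitely many coefficients.
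\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:double}]
By reflection it suffices to treat $|z|\le1$. On a fixed smaller disc, $|W|\ge c(|P_n|+|P_n'|)$ and $P_n\to P_\infty$, so Claim \ref{cl:series} applies. Now let $\ell\ge1$ be a power of two such that $r=\ell/n$ is small. We show that
\begin{equation}\label{eq:strip}
\P\big(|X^\flat|\le1/n\text{ somewhere in the strip }\{s\le0,\ \ell\le\lambda<2\ell\}\big)\le Cr^c .
\end{equation}
The lemma follows by summing over dyadic $r\le r_0$ and then letting $r_0\to0$.

Let $M=r^{-1/200}$. On the circle $s=1-\ell/2$, the $L^{400}$ norm of $\sum\eta_kz^k$ has expectation $O(r^{-1/2})$, by symmetrization and Khintchine's inequality. Cauchy's formula and H\"older's inequality then give $\E\sup|Y|\le Cr^{-1/400}$, the supremum being over the strip. So we may assume $|Y|\le M$ there.

Suppose $|X^\flat|\le1/n$ at a point $\zeta_0$ of the strip. Then $|m^\flat(\zeta_0)|\le2M$, and \eqref{eq:m} gives $|X|\le CM$ at the points of the strip within distance $\ell$ of $\zeta_0$. Let $\sqrt r\le\ep\le1$. By Taylor's formula, every point of the strip within distance $\ep\ell$ of $\zeta_0$ satisfies
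\begin{equation}\label{eq:net}
|X_0|\le CM\ep^2,\qquad |X_1|\le CM\ep .
\end{equation}

In the part $d(t)\le2K_0\ell$, take $\ep=r^{1/4}$ and a net of $O(r^{-1/2})$ points. By Lemma \ref{lem:ball}, \eqref{eq:net} holds at one of them with probability $O(M^2r^{1/4})$.

In the rest, take $\ep=\sqrt r$ and a rectangular grid of $O(r^{-2})$ points. Fix a grid point. Let $\CE$ be the event \eqref{eq:net}, and let $\CE'=\{|X^\flat|\le C'M\sqrt r\}\supset\CE$ with $C'$ large. Lemma \ref{lem:ball} gives $\P(\CE')\le CM^4r^2$. Put $L=\lfloor r^{-1/8}\rfloor$, and call the point \emph{resonant} if $|\sin(jt/n)|\le r^{1/4}$ for some $1\le j\le L$. There are $O(r^{-2+1/8})$ resonant grid points, and together they contribute $O(M^4r^{1/8})$.

At a non-resonant point, the events $\CE_j\cap\CG_j$, $1\le j\le L$, are contained in $\CE'$. They are also disjoint. Indeed, if those with indices $j\ne l$ both occurred, then
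$$cr^{1/4}\le\big|(\xi_j'-\xi_j)z^j-(\xi_l'-\xi_l)z^l\big|\le CM\sqrt r,$$
which is false for small $r$. By \eqref{eq:swap} and Chernoff's bound for the number of $\CG_j$ that occur,
$$\P(\CE')\ge\sum_{j=1}^L\P(\CE\cap\CG_j)\ge\tfrac12p_0L\big(\P(\CE)-e^{-cL}\big).$$
So the non-resonant points also contribute $O(M^4r^{1/8})$. This proves \eqref{eq:strip}.
\end{proof}

\section{Near double roots and smoothing}\label{sec:smooth}

We begin by making the coefficients bounded. Let $T_k=(k^*+\sqrt n)^{1/3}$. After enlarging the probability space, choose independently for each $k$ an event $\CF_k\supset\{|\eta_k|>T_k\}$ of probability $\E\eta_k^4/T_k^4$. On $\CF_k$, replace $\eta_k$ by $\E(\eta_k|\CF_k)\pm\Var(\eta_k|\CF_k)^{1/2}$, with an independent fair sign. This value is at most $2\E(\eta_k^4|\CF_k)^{1/4}\le2T_k$ in modulus.

The new variables are independent, have mean zero and variance one, and are within $o(1)$ of the old ones in $L^4$, uniformly in $k$. With probability $1-O(n^{-1/6})$ none has changed. From now on we use the new variables. Lemmas \ref{lem:double} and \ref{lem:ball} and the bound \eqref{eq:esseen} remain valid. By \eqref{eq:v},
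\begin{equation}\label{eq:exp}
|\eta_kv_k|\le C,\quad\text{and hence}\quad \E e^{|Y|}\le C,\qquad\text{for }|s|\le n^{2/3}.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\ep\le1$ set
$$\Phi_s^\ep(x)=\Phi_s(x)\,\chi\big(\log(|L_sx^\flat|/\ep)\big).$$
We cut off at a level that depends on the scale. Choose a smooth function $\delta=\delta(s)\le1$ with
$$\delta\asymp\min(\rho,1)^{1/3},\qquad \delta=1\text{ for }|s|\ge n,\qquad(\log\delta)^{(j)}=O(\lambda^{-j})\text{ for }j=1,2 .$$
Let $\CT_s=\{t\in[0,\pi n]:d(t)\ge n^{1/10}\lambda\}$. For a family $\Theta=(\Theta_s)$ of functions on $\C^3$, define
$$S[\Theta]=\frac1\pi\int_{|s|\le n^{2/3}}\int_{\CT_s}\Theta_s(Y(s,t))\,\frac{dt\,ds}{\lambda^2}.$$
Let $S_n=S[\Phi^\delta]$, and let $\widetilde S_n$ be the same integral with $X$ in place of $Y$.

\begin{lemma}\label{lem:smooth}
On the event $\xi_0\xi_n\ne0$, we have $\frac1{2\pi}\iint I=\widetilde S_n+o_P(\sqrt n)$.
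\end{lemma}

\begin{proof}
Put $V=U-\log\delta$ and $Q=|\nabla U|^2+\lambda^{-2}(1+|U|)$, so that $|I|+|\nabla V|^2\le CQ$. Let $\Omega$ be the region where $|s|\le n^{2/3}$ and $d(t)\ge n^{1/10}\lambda$. Then $\nu(\Omega^c)=O(n^{1/3})$. Since $I$ and $V$ are even in $t$,
\begin{equation}\label{eq:diff}
\Big|\frac1{2\pi}\iint I-\widetilde S_n\Big|\le C\iint_{V\le1}Q+C\iint_{\Omega^c}Q\,1_{V\ge0}.
\end{equation}

By Lemma \ref{lem:double} we may assume that $V\ge-\Lambda$ everywhere, with $\Lambda=2\log n$. In the notation of the proof of Lemma \ref{lem:energy},
$$\Delta U=2\tau(1-\tau)|\nabla(B-A)|^2-(1-\tau)\alpha_n''-\tau\beta_n'',$$
so $\Delta V\ge-C\lambda^{-2}$. Let $g\ge0$ be the tent function supported on $[-\Lambda,2]$ with peak $g(1)=\Lambda+1$. Green's formula on the sphere gives
$$\iint g'(V)|\nabla V|^2=-\iint g(V)\Delta V\le C\Lambda\,\nu(V\le2).$$
Since $g'=1$ on $(-\Lambda,1)$ and $g'=-(\Lambda+1)$ on $(1,2)$, it follows that
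\begin{equation}\label{eq:slab}
\iint_{V\le1}Q\le C\log n\,\Big(\iint_{0\le V\le2}Q+\nu(V\le2)\Big).
\end{equation}
Thus no small ball estimate below the level $\delta$ is needed.

We now take expectations. For $|s|\le n$, \eqref{eq:cone} gives $\lambda^2Q\le C(1+|U|+|Y|^2/|X^\flat|^2)$. On $\Omega$, the second bound of Lemma \ref{lem:ball} and \eqref{eq:exp} yield
$$\E\big(\lambda^2Q\,1_{0\le V\le2}\big)+\P(V\le2)\le C\delta^2\log^2n .$$
The $\nu$-integral of this is $O(n^{1/3}\log^2n)$.

At any point with $|s|\le n$, the first bound of Lemma \ref{lem:ball} gives $\E(|X^\flat|^{-4}1_{V\ge0})\le C\delta^{-2}$. As $\E|Y|^4\le C$, Cauchy--Schwarz yields $\E(\lambda^2Q\,1_{V\ge0})\le C(\delta^{-1}+\log n)$. The $\nu$-integral of this over $\Omega^c\cap\{|s|\le n\}$ is $O(n^{4/9}+n^{13/30})$.

On the cap $|z|\le1/e$, the functions $a$ and $b-\log n$ are smooth in $z$ and independent of $n$. The polynomials $p$, $q/n$ and their derivatives have bounded second moments there, and $V=U$. So this cap contributes $O(1)$ to $\E\iint Q1_{V\ge0}$, and the same holds for its reflection. By \eqref{eq:slab} and Markov's inequality, the right side of \eqref{eq:diff} is $o_P(n^{4/9}\log^2n)$.
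\end{proof}

Two statements remain to be proved.

\begin{theorem}\label{thm:bulk}
There are constants $D_1$, $\sigma_0>0$ and $\sigma_1\ge1$, independent of $\xi$, such that $(S_n-D_1n)/\sqrt n\to N(0,\sigma^2)$ in distribution, with $\sigma$ as in Theorem \ref{thm:main}. This also holds conditionally on $\xi_0\xi_n\ne0$.
\end{theorem}

\begin{lemma}\label{lem:mean}
There is a constant $\kappa$, independent of $\xi$, such that $\widetilde S_n-S_n=\kappa|\mu|\sqrt n+o_P(\sqrt n)$.
\end{lemma}

Conditioning on an event of fixed positive probability preserves $o_P$ estimates. So Theorem \ref{thm:main}, with $D=-D_0-D_1$, follows from Theorem \ref{thm:bulk} and Lemmas \ref{lem:energy}, \ref{lem:double}, \ref{lem:smooth} and \ref{lem:mean}.

\section{Comparison with the gaussian case at one scale}

In this section $|s|\le n^{2/3}$, so $\rho\le2n^{-1/3}$, and we write $Y_t=Y(s,t)$. A smooth function $G$ is \emph{tame} if
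$$|\nabla^jG(y)|\le C_jn^C\rho^{-j/3}(1+|y|)^C\qquad\text{for all }j\ge0 .$$
Fixed polynomials and the functions $\Phi_s^\ep$ with $\ep\ge\delta$ are tame, as are products of tame functions. An error is \emph{negligible} if it is $O(n^{-A})$ for every $A$; its implied constants may depend on those in the definition of tameness. All other constants below are independent of $G$ and $G'$. Put $\|G\|_j=(\int|G|^je^{-|y|}dy)^{1/j}$.

\begin{lemma}\label{lem:compare}
Let $G,G'$ be tame functions on $\C^3$ and let $t,t'\in\CT_s$. Put $j=2$ if both functions are even, and $j=1$ otherwise. Up to negligible errors,
\begin{gather}
|\E G(Y_t)-\E G(Z_s)|\le C\big(\rho^{j/2}+\lambda/d(t)\big)\|G\|_1,\qquad \E G(Y_t)^2\le C\|G\|_2^2,\label{eq:one}\\
|\Cov(G(Y_t),G'(Y_{t'}))|\le C\Big(\sqrt\rho+\frac\lambda{|t-t'|}\Big)^j\|G\|_1\|G'\|_1\quad\text{if }|t-t'|\ge K_0\lambda.\label{eq:two}
\end{gather}
\end{lemma}

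\begin{proof}
Let $S=\sum\eta_kw_k\in\R^d$ be either $Y_t$ or, if $|t-t'|\ge K_0\lambda$, the pair $(Y_t,Y_{t'})$. Let $\Sigma$ be its covariance and $\phi_\Sigma$ the corresponding gaussian density. We claim that for tame $H$, up to a negligible error,
\begin{equation}\label{eq:edge}
\E H(S)=\int H(\phi_\Sigma+\psi)+O\Big(\rho\int|H|e^{-2|y|}dy\Big),
\end{equation}
where $\psi$ is odd and $|\psi(y)|\le C\sqrt\rho\,e^{-2|y|}$.

Let $w=\theta+i\omega$ with $|\theta|\le2$ and $|\omega|\le\rho^{-2/5}$. Then $w\cdot w_k=o(1)$, and $|\eta_k\,\theta\cdot w_k|\le C$ by \eqref{eq:exp}. Taylor's formula and the bound on fourth moments give
$$\log\E e^{w\cdot S}=\tfrac12w^T\Sigma w+K(w)+O(\rho|w|^4),\qquad K(w)=\tfrac16\sum_k\E\eta_k^3\,(w\cdot w_k)^3=O(\sqrt\rho\,|w|^3).$$
Since $\sqrt\rho\,|w|=o(1)$, this implies
\begin{equation}\label{eq:laplace}
\E e^{w\cdot S}-e^{w^T\Sigma w/2}(1+K(w))=O\big(\rho e^{-c|\omega|^2}\big).
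\end{equation}
For larger $|\omega|$, the left side is $O(1)$. The subtracted term is the Laplace transform of $\phi_\Sigma+\psi$, where $\psi=K(-\nabla)\phi_\Sigma$.

Split $H=\sum_{x\in\Z^d}H_x$ using a partition of unity by translates of a smooth nonnegative bump. For the piece at $x$ take $\theta=2x/|x|$ (and $\theta=0$ if $x=0$), and apply Fourier inversion to $H_x(y)e^{-\theta\cdot y}$. By \eqref{eq:laplace}, the frequencies $|\omega|\le\rho^{-2/5}$ contribute an error $O(\rho\int|H_x|e^{-2|y|})$. By tameness and repeated integration by parts, the other frequencies contribute $O(n^{-A}e^{-|x|})$ for every $A$. Summing over $x$ proves \eqref{eq:edge}.

A change of size $h$ in $\Sigma$ changes $\phi_\Sigma$ by $O(he^{-2|y|})$, and $\psi$ integrates to zero against even functions. This gives \eqref{eq:one}. For the pair, let $\phi,\phi'$ be the marginal gaussian densities and put $h=\lambda/|t-t'|$. Expanding in the cross-covariance,
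$$\phi_\Sigma(y,y')=\phi(y)\phi'(y')(1+y^TNy')+O\big(h^2e^{-|y|-|y'|}\big),\qquad\|N\|\le Ch .$$
The term $y^TNy'$ contributes nothing when $G$ is even. Applying \eqref{eq:edge} to $G\otimes G'$, $G$ and $G'$ gives \eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:var}
If $G$ is even and tame, then up to a negligible error
\begin{equation}\label{eq:var1}
\Var\int_{\CT_s}G(Y_t)\,dt\le Cn\lambda\|G\|_2^2 .
\end{equation}
Moreover, for $\delta\le\ep\le1$,
\begin{equation}\label{eq:var2}
\Var\int_{\CT_s}(\Phi_s^\delta-\Phi_s^\ep)(Y_t)\,dt\le Cn\lambda\,\ep^c .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:two}, the pairs with $|t-t'|\ge K_0\lambda$ contribute $O(n\lambda\|G\|_1^2)$ to the variance. The other pairs have measure $O(n\lambda)$, and we bound their covariance by $C\|G\|_2^2$ using \eqref{eq:one}. This proves \eqref{eq:var1}.

For \eqref{eq:var2}, we sum standard deviations over dyadic levels. It is therefore enough to treat $G=\Phi_s^{\ep'}-\Phi_s^\ep$ with $\max(\delta,\ep/2)\le\ep'\le\ep$. By \eqref{eq:Phi},
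$$|G(y)|\le C\ep^{-2}(1+|y|)^21_{|y^\flat|\le C\ep},\qquad\|G\|_1\le C\ep^2,\qquad\|G\|_2\le C .$$
Write $h=(t'-t)/\lambda$, and let $c_1$ be a small constant. As above, the pairs with $|h|\ge K_0$ contribute $O(n\lambda\ep^4)$, and those with $|h|\le\ep^{c_1}$ contribute $O(n\lambda\ep^{c_1})$.

Suppose that $\ep^{c_1}\le|h|\le K_0$. The Gram determinant of $1,w,e^{ihw},we^{ihw}$ in $L^2[0,1]$ is real analytic in $h$ and positive for $h\ne0$. So the least eigenvalue of the Gram matrix is at least $c|h|^C$, which is at least $c\ep^{1/4}$ if $c_1$ is small. By \eqref{eq:R}, the covariance of $(Y_t^\flat,Y_{t'}^\flat)\in\R^8$ has least eigenvalue at least $c\ep^{1/4}-O(n^{-1/10})$. The error is of lower order, because $\ep\ge\delta\ge cn^{-1/3}$. By \eqref{eq:esseen}, both $|Y_t^\flat|$ and $|Y_{t'}^\flat|$ are at most $C\ep$ with probability $O(\ep^7)$. H\"older's inequality and \eqref{eq:exp} now give $\E|G(Y_t)G(Y_{t'})|\le C\ep^{-4}(\ep^7)^{5/7}=C\ep$. The means are $O(\ep^2)$, so these pairs contribute $O(n\lambda\ep)$.
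\end{proof}

\section{Proof of Theorem \ref{thm:bulk}}

\subsection{The expectation}
By \eqref{eq:Phi}, $\|\Phi_s\|_1\le C$ and $\|\Phi_s-\Phi_s^\ep\|_1\le C\ep^2$. So \eqref{eq:one} gives $\E\Phi_s^\delta(Y(s,t))=\E\Phi_s(Z_s)+O(\delta^2+\lambda/d(t))$. Integrating,
\begin{equation}\label{eq:ES}
\E S_n=D_1n+O(n^{1/3}),\qquad D_1=\int_\R\E\Phi_s(Z_s)\,\frac{ds}{\lambda^2}.
\end{equation}

\subsection{Polynomial integrands}
For $u\in\R^3$ write $\partial_u=\sum u_j\,\partial/\partial w_j$ and $\bar\partial_u=\sum u_j\,\partial/\partial\bar w_j$. For $\mathbf x,\mathbf y\in(0,1)^\ell$ put
$$\mathcal D_s(\mathbf x,\mathbf y)=\prod_{i=1}^\ell\partial_{u_s(x_i)}\bar\partial_{u_s(y_i)},\qquad \mathcal L_s=\int_0^1\partial_{u_s(x)}\bar\partial_{u_s(x)}\,dx .$$
The operator $\mathcal L_s$ generates the semigroup $G\mapsto\E G(\cdot+\sqrt vZ_s)$, $v\ge0$. For an invariant family $\Theta$, let $H_s^\Theta(w)=\E\Theta_s(Z_s+w)$ and define the kernels
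$$h_\ell(\mathbf x,\mathbf y)=\int_\R\big(\mathcal D_s(\mathbf x,\mathbf y)H_s^\Theta\big)(0)\,\frac{ds}{\lambda^2}.$$
They are real, symmetric within $\mathbf x$ and within $\mathbf y$, and unchanged when $\mathbf x$ and $\mathbf y$ are exchanged. Let $\Gamma_\ell\subset(0,1)^{2\ell}$ be the set where $\sum x_i=\sum y_i$, with Lebesgue measure in the first $2\ell-1$ coordinates. Set
$$\sigma_1[\Theta]^2=\int_{\Gamma_1}h_1^2,\qquad\sigma_0[\Theta]^2=\sum_{\ell\ge2}\frac2{\ell!^2}\int_{\Gamma_\ell}h_\ell^2 .$$
Call $\Theta$ a \emph{polynomial family} if the $\Theta_s$ are invariant polynomials in $w,\bar w$, independent of $n$, with bounded degrees and bounded measurable coefficients, and $\Theta_s=0$ for large $|s|$.

\begin{lemma}\label{lem:poly}
For a polynomial family, $(S[\Theta]-\E S[\Theta])/\sqrt n$ converges to the centered normal law of variance $\sigma_0[\Theta]^2+(\E(\xi-\mu)^4-1)\sigma_1[\Theta]^2$. This also holds conditionally on $\xi_0\xi_n\ne0$.
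\end{lemma}

\begin{proof}
Replacing $\CT_s$ by $[0,\pi n]$ changes $S[\Theta]$ by $O(n^{1/10})$ in $L^2$. Expand $\Theta_s$ at the origin and integrate in $t$. By invariance, we obtain a finite sum
$$\sum_\ell\frac{n^{1-\ell}}{\ell!^2}\sum_{k_1+\dots+k_\ell=l_1+\dots+l_\ell}g_\ell(\mathbf k/n,\mathbf l/n)\prod_{i=1}^\ell\eta_{k_i}\eta_{l_i},\qquad g_\ell=\int(\mathcal D_s\Theta_s)(0)\,\frac{ds}{\lambda^2},$$
with $g_\ell$ Lipschitz on $[0,1]^{2\ell}$.

\emph{Step 1: repeated indices.} Partition the $2\ell$ positions into blocks of equal indices. For a block of size $j$, write $\eta_k^j=\E\eta_k^j+(\eta_k^j-\E\eta_k^j)$, and expand. Each block is then either \emph{constant} or \emph{centered}, and constant blocks have size at least two. Consider a pattern with $b_0$ constant blocks and $b_1\ge1$ centered blocks, of which $b_2$ have size at least two. Let $e$ be the sum of $(j-2)_+$ over all block sizes $j$. Then $2\ell=2b_0+b_1+b_2+e$.

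Put $\iota=2$ if the relation $\sum k_i=\sum l_i$ involves the index of a constant block with nonzero coefficient. Put $\iota=1$ if it is nontrivial but involves only centered blocks, and $\iota=0$ if it is trivial. Products with different sets of centered indices are orthogonal, and $|\eta_k|\le Cn^{1/3}$. So the sum over the pattern has second moment at most
$$Cn^{2-2\ell}\cdot n^{b_1+2b_0-\iota}\cdot n^{2e/3}=Cn^{2-\iota-b_2-e/3}.$$
If $\iota=0$ then $b_2=b_1\ge1$. Hence the bound is $O(n^{2/3})$ unless $e=0$ and $(\iota,b_2)$ is $(1,0)$ or $(0,1)$. In both cases every constant block pairs some $k_i$ with some $l_j$. The centered blocks are all singletons in the first case, and form one such pair in the second.

There are $\binom\ell i^2i!$ ways to choose $i$ constant pairs. Summing over the index of a constant pair gives a Riemann sum for $n\mathcal L_s$. Since $\sum_i\mathcal L_s^i\Theta_s/i!=H_s^\Theta$, we find that $(S[\Theta]-\E S[\Theta])/\sqrt n$ equals $\sum_{\ell\ge1}N_\ell+o(1)$ in $L^2$, where
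$$N_1=\frac1{\sqrt n}\sum_kh_1(k/n,k/n)(\eta_k^2-1),\qquad N_\ell=\frac{n^{1/2-\ell}}{\ell!^2}\sum h_\ell(\mathbf k/n,\mathbf l/n)\prod_i\eta_{k_i}\eta_{l_i}\quad(\ell\ge2).$$
The last sum runs over $2\ell$ distinct indices with $\sum k_i=\sum l_i$. The terms containing $\eta_0$ or $\eta_n$ are $o(1)$ in $L^2$, so the conditioning does not affect the limit.

\emph{Step 2: moments.} The $N_\ell$ are uncorrelated, and $\Var N_1\to(\E(\xi-\mu)^4-1)\int_{\Gamma_1}h_1^2$. For $\ell\ge2$, the relation $\sum k_i=\sum l_i$ is preserved by $2\ell!^2$ permutations of the positions. Any other permutation imposes a second relation and contributes $O(1/n)$. Thus $\Var N_\ell\to2\ell!^{-2}\int_{\Gamma_\ell}h_\ell^2$.

By orthogonality, a small change of the $\eta_k$ in $L^4$ that preserves their independence and first two moments changes $N_\ell$ little in $L^2$, uniformly in $n$. To prove joint normality we may therefore assume that the $\eta_k$ are iid and bounded.

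Expand $\E N_{\ell_1}\cdots N_{\ell_r}$ and fix the pattern of coincidences among the indices. Put $d_i=2\ell_i-1$, so the $i$th factor carries the weight $n^{-d_i/2}$. In a nonzero term, each index of a factor occurs in another factor. Let the $i$th factor share $a_i$ indices with earlier factors and $a_i'$ with later ones. Choosing the indices from left to right, or from right to left, bounds the number of terms by
$$O\big(n^{\sum(d_i-a_i)_+}\big)\qquad\text{and by}\qquad O\big(n^{\sum(d_i-a_i')_+}\big).$$
Here $a_i+a_i'\ge d_i+1$ if $\ell_i\ge2$, and $a_i+a_i'\ge1=d_i$ if $\ell_i=1$. In both cases $(d_i-a_i)_++(d_i-a_i')_+\le d_i$, with strict inequality when $a_i$ and $a_i'$ are both positive. If some factor meets two others, reorder the factors so that it lies between them. The geometric mean of the two bounds shows that the pattern contributes $O(n^{-1/2})$. In the remaining patterns the factors are matched in pairs with identical index sets. These give Wick's formula, so the $N_\ell$ are asymptotically jointly normal.
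\end{proof}

\subsection{Approximation}
Fix $0<\ep<1$. Let $\Theta_s^\ep$ be the orthogonal projection of $\Phi_s^\ep$ in $L^2(e^{-|y|}dy)$ onto polynomials of degree at most $K$ if $|s|\le K$, and zero otherwise. This is a polynomial family. Polynomials are dense in that space, and $\sup_s\|\Phi_s^\ep\|_2<\infty$. So we can choose $K$ with
$$\int_\R\lambda^{-3/2}\|\Phi_s^\ep-\Theta_s^\ep\|_2\,ds\le\ep .$$
By Lemma \ref{lem:var} and Minkowski's inequality in $s$,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\frac1n\Var\big(S_n-S[\Theta^\ep]\big)\le C\ep^c .
\end{equation}

Apply Lemma \ref{lem:poly} with gaussian $\xi$ to $\Theta^\ep-\Theta^{\ep'}$. By \eqref{eq:approx} and Fatou's lemma, the kernels of $\Theta^\ep$ are Cauchy, as $\ep\to0$, in the Hilbert norms that define $\sigma_0$ and $\sigma_1$. On the other hand, $|\nabla^jH_s^\Theta(0)|\le C_j\|\Theta_s\|_1$, and $u_s(x)$ is bounded uniformly in $s$ for $x$ in a compact subset of $(0,1)$. Since $\int\lambda^{-2}\|\Phi_s-\Theta_s^\ep\|_1ds=O(\ep)$, these kernels converge locally uniformly to the kernels of $\Phi$, which are therefore continuous. Consequently
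$$\sigma_i[\Theta^\ep]\to\sigma_i:=\sigma_i[\Phi]<\infty\qquad(i=0,1).$$
Together with \eqref{eq:ES}, \eqref{eq:approx} and Lemma \ref{lem:poly}, this proves the convergence in Theorem \ref{thm:bulk}.

\subsection{Positivity of the variance}
Let $h_\ell$ now be the kernels of $\Phi$. By \eqref{eq:scale} and $\int(\alpha''+\beta'')=2$,
$$\int_{(0,1)^\ell}h_\ell(\mathbf x,\mathbf x)\,d\mathbf x=\int_\R\mathcal L_s^\ell H_s^\Phi(0)\,\frac{ds}{\lambda^2}=\int_\R\frac{d^\ell}{dv^\ell}\Big|_{v=1}\E\Phi_s(\sqrt vZ_s)\,\frac{ds}{\lambda^2}=\frac{d^\ell}{dv^\ell}\Big|_{v=1}\log v .$$
Fubini's theorem applies because $\int_0^1|u_s|^2dx\le C$. For $\ell=1$ the value is $1$, so $\sigma_1\ge1$ by Cauchy--Schwarz. For $\ell=2$ it is $-1$. Hence the continuous function $h_2$ is nonzero at some point of $\Gamma_2$, and $\sigma_0>0$. \qed

\section{Proof of Lemma \ref{lem:mean}}

We may assume $\mu\ne0$. For $|s|\le n^{2/3}$ and $t\in\CT_s$, put $G_t(y)=\Phi_s^\delta(y+m)-\Phi_s^\delta(y)$ with $m=m(s,t)$. This function is tame, and
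$$\widetilde S_n-S_n=\frac1\pi\int_{|s|\le n^{2/3}}\int_{\CT_s}G_t(Y(s,t))\,\frac{dt\,ds}{\lambda^2}.$$
From \eqref{eq:Phi} and \eqref{eq:cone} we have
\begin{equation}\label{eq:shift}
\|\Phi_s(\cdot+m)\|_1\le C\log(2+|m|),\quad\|(\Phi_s-\Phi_s^\delta)(\cdot+m)\|_1\le C\delta^2,\quad\|\Phi_s^\delta(\cdot+m)\|_2\le C\log n .
\end{equation}
Also $\|\nabla\Phi_s^\delta\|_1\le C$ and $\|\nabla\Phi_s^\delta\|_2\le C/\delta$. Put $t_0=\sqrt{n\lambda}=n\sqrt\rho$, so that $|m|\le Ct_0/t$ by \eqref{eq:m}. Using the gradient bounds when $|m|\le1$, we get
$$\|G_t\|_1\le C\log n\,\min\Big(1,\frac{t_0}t\Big),\qquad\|G_t\|_2\le C\log n\,\min\Big(1,\frac{t_0}{\delta t}\Big).$$

\subsection{The variance}
Apply Lemma \ref{lem:compare} with $j=1$, treating near and distant pairs as in the proof of \eqref{eq:var1}. Up to a negligible error,
\begin{align*}
\Var\int_{\CT_s}G_t(Y(s,t))\,dt&\le C\lambda\int\|G_t\|_2^2\,dt+C\lambda\log n\int\|G_t\|_1^2\,dt+C\sqrt\rho\,\Big(\int\|G_t\|_1\,dt\Big)^2\\
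&\le Cn\lambda\,\rho^{1/6}\log^4n .
\end{align*}
Since $\rho\le2n^{-1/3}$, Minkowski's inequality gives $\Var(\widetilde S_n-S_n)=o(n)$.

\subsection{The expectation}
Let $\Psi_s(w)=H_s^\Phi(w)-H_s^\Phi(0)$. By \eqref{eq:one} and \eqref{eq:shift},
$$\E G_t(Y(s,t))=\Psi_s(m)+O\big(\delta^2+n^{-1/10}\|G_t\|_1\big),$$
and the error integrates to $o(\sqrt n)$. The function $\Psi_s$ is invariant and uniformly smooth near the origin. With \eqref{eq:shift}, this gives $|\Psi_s(m)|\le C\log(1+|m|^2)$.

Substitute $t=|\mu|\sqrt n\,v$. The integrand $\lambda^{-2}\Psi_s(m)$ is then dominated by $C\lambda^{-2}\log(1+C\lambda/v^2)$, which is integrable over $s\in\R$, $v>0$. For $(s,v)$ in a compact subset of this region, two summations by parts give
$$m(s,t)=\frac{\mu}{i|\mu|v}\big(u_s(1)e^{it}-u_s(0)\big)+O(n^{-1/2}).$$
The phase $e^{it}$ equidistributes on every fixed interval of $v$. Hence $\E(\widetilde S_n-S_n)=(\kappa|\mu|+o(1))\sqrt n$, where
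$$\kappa=\frac1{2\pi^2}\int_\R\int_0^\infty\int_0^{2\pi}\Psi_s\Big(\frac{u_s(1)e^{i\phi}-u_s(0)}v\Big)\,d\phi\,dv\,\frac{ds}{\lambda^2}.$$
Chebyshev's inequality completes the proof. \qed

\end{document}
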